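# A short proof of the global stability of planes under the skew mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ze Li proved that small transversal perturbations of a $d$-plane in $\mathbb R^{d+2}$, $d\ge2$, evolve globally under the skew mean curvature flow, decay, and scatter. We give a short self-contained proof under the same hypotheses. For a graph the flow is exactly $u_t=i\operatorname{div}W'(Du)$, where $W$ is the area integrand. One identity for the linearized equation then yields all energy estimates and uniqueness. It survives mollification, so no local existence theory is needed. The proof uses no curvature evolution equation, gauge, local smoothing or paradifferential calculus.

## 1. Introduction

An oriented submanifold of codimension two, parametrized by $F$, moves by the *skew mean curvature flow* if
$$(\partial_tF)^\perp=J\mathbf H. \tag{1}$$
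Here $\mathbf H=\Delta_gF$ is the mean curvature vector and $J$ is the positive rotation by $\pi/2$ in the normal plane. We identify $\mathbb R^2$ with $\mathbb C$ and study graphs
$$F(t,x)=(x,u(t,x)),\qquad u=u_1+iu_2:\mathbb R\times\mathbb R^d\to\mathbb C .$$
Write $H^\infty=\bigcap_nH^n(\mathbb R^d)$ and $\langle t\rangle=(1+t^2)^{1/2}$.

**Theorem.** *Let $d\ge2$, and let $k$ be the smallest integer greater than $\max\{\frac{d+7}2,d+1\}$. Let $0<\delta<\frac1{d(k-1)}$ and put*
$$\frac1q=\frac12+\frac1d-\delta,\qquad p=\frac q{q-1},\qquad \gamma=\frac d2\Big(\frac2q-1\Big)=1-d\delta .$$
*There is $\varepsilon_0>0$ with the following property. Suppose $u_0\in H^\infty$ and*
$$\|u_0\|_{H^k}+\|u_0\|_{W^{2,q}}\le\varepsilon\le\varepsilon_0 .$$
*Then (1) has a graph solution $u\in C^\infty(\mathbb R;H^\infty)$ with $u(0)=u_0$. It is unique in $C(I;H^k)$ on every interval $I\ni0$, and*
$$\langle t\rangle^{\gamma}\|u(t)\|_{W^{2,p}}+\|u(t)\|_{H^k}\lesssim\varepsilon\qquad(t\in\mathbb R). \tag{2}$$
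*Moreover, there are $\phi_\pm\in H^\infty$ such that, for every integer $n\ge4$,*
$$\sup_t\|u(t)\|_{H^n}\lesssim_n\|u_0\|_{H^n},\qquad \lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\phi_\pm\|_{H^n}=0. \tag{3}$$

This contains Li's theorem [1, Theorem 1.1]. That theorem assumes $\delta$ sufficiently small and asserts global smooth existence, uniqueness, (2), and scattering in $H^2$.

**The meaning of a graph solution.** In [1] the flow is written $\partial_tF=J\mathbf H$. For graphs this must be understood up to tangential reparametrization, that is, as (1), which is the formulation in [6, 7]. Indeed, $\partial_tF=(0,u_t)$ cannot be a nonzero normal vector at a point where $Du$ has rank two. The reduced PDE in [1, §2] retains only the last two components of $\partial_tF=J\mathbf H$, so its cubic terms differ from those of the exact equation (5) below. We treat the geometric flow, which is the subject of Li's theorem. In §6 we also reparametrize the solution so that $\partial_tF=J\mathbf H$ holds exactly.

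### Previous work

To my knowledge, the simplest existing proof is Li's own. It combines a decay bootstrap with the following ingredients:

- the energy inequalities of Song–Sun [3] and Song [4] for all covariant derivatives of the second fundamental form;
- comparisons between intrinsic and Euclidean Sobolev norms, using Hamilton's interpolation inequality for tensors;
- a local theory, using the theorem of Marzuola–Metcalfe–Tataru [5], a quasilinear parabolic approximation, and a continuation criterion;
- Song's uniqueness theorem [4].

Later work weakens the hypotheses for global existence by using more machinery. Li [2] removes the $W^{2,q}$ assumption for $d\ge3$, with data small in $H^{d+4}$, by adding endpoint Strichartz estimates. Huang–Li–Tataru [6] treat rougher data for $d\ge4$ in the harmonic/Coulomb gauge. Shao–Zhang–Zhou [7] reach the critical Besov space for $d\ge3$, using a modified heat gauge and bilinear estimates. Ifrim–Tataru [8] prove low-regularity global results for cubic quasilinear Schrödinger equations with scalar principal part in $d\ge2$, using paradifferential and interaction Morawetz estimates. We do not improve these low-regularity results.

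### What is new

The contribution is a proof that uses none of the four ingredients above. It rests on three observations.

1. In graph coordinates the linearized flow is $v_t=iL(t)v$, with $L$ symmetric and elliptic. The form $-\langle Lv,v\rangle$ controls $v$ in $\dot H^1$, and symplectic duality then controls it in $L^2$.
2. The time derivatives $\partial_t^mu$ solve this linear equation with errors that lose no derivatives. They control every Sobolev norm of $u$.
3. Both facts hold uniformly for a mollified equation, which is globally solvable by Picard iteration.

The decay argument follows the scheme of Klainerman and Ponce [9], as does Li's. The flow is known to be Hamiltonian [10, 11], and for $d=1$ its canonical graph form is familiar from the theory of Kelvin waves [12]. Trading space derivatives for time derivatives is an idea used for semilinear Schrödinger equations by Kato [13] and by Planchon–Tzvetkov–Visciglia [14]. Feola–Iandoli [15] use Hamiltonian structure, together with paradifferential calculus, for quasilinear local existence on tori.

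### Notation and tools

We write $\|\cdot\|_r$ for the $L^r(\mathbb R^d)$ norm. All inner products are real; in particular $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. The tensor of all spatial derivatives of order $l$ is $D^lf$, so that $\|D^lf\|_2=\||\xi|^l\hat f\|_2$. Constants may depend on $d$, $\delta$, Lebesgue exponents and orders of differentiation. They never depend on time or on the mollification parameter.

Besides the Sobolev and Bernstein inequalities, we use two standard estimates. The first is the dispersive bound $\|e^{it\Delta}f\|_p\lesssim|t|^{-\gamma}\|f\|_q$. The second is the Gagliardo–Nirenberg inequality [16]: for integers $0\le h\le l\le M$ with $h<M$, and for $2\le r\le\infty$,
$$\|D^lf\|_{r/\theta}\lesssim\|D^hf\|_\infty^{1-\theta}\|D^Mf\|_r^{\theta},\qquad\theta=\frac{l-h}{M-h}. \tag{4}$$
Here $r/0=\infty$.

## 2. The equation and its mollification

For $P=(P_1,\dots,P_d)\in\mathbb C^d$ let $W(P)=\sqrt{\det(\delta_{jl}+P_j\cdot P_l)}$. Primes denote real derivatives in $P$.

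**Lemma 1.** *The graph of $u$ solves (1) if and only if*
$$u_t=i\operatorname{div}W'(Du). \tag{5}$$

*Proof.* Let $\pi:\mathbb R^d\times\mathbb C\to\mathbb C$ be the projection, and write $W=W(Du)=\sqrt{\det g}$. Since $\partial W/\partial P_j=Wg^{jl}P_l$,
$$W\,\pi\mathbf H=W\Delta_gu=\operatorname{div}W'(Du).$$
By the definition of $J$, for all $X,Z\in\mathbb R^{d+2}$,
$$W\,(JX^\perp)\cdot Z=\det(\partial_1F,\dots,\partial_dF,X,Z).$$
For $X=(0,u_t)$ and $Z=(0,z)$ the matrix is block triangular, with determinant $(iu_t)\cdot z$. Hence $W\,\pi J(\partial_tF)^\perp=iu_t$.

Equation (1) says that $J(\partial_tF)^\perp=-\mathbf H$, and $\pi$ is injective on the normal plane of a graph. So (1) is equivalent to $iu_t=-\operatorname{div}W'(Du)$. ∎

We have $W(P)-1-\frac12|P|^2=O(|P|^4)$. Multiply this function by $\chi(P/\rho)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball, and call the result $V$. Fix $\rho>0$ so small that, for all $P$,
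$$|V''(P)|_{\rm op}\le\tfrac12,\qquad |V^{(j+1)}(P)|\lesssim|P|^{(3-j)_+}\quad(j\ge0). \tag{6}$$
While $|Du|<\rho$, equation (5) reads $u_t=i\Delta u+i\operatorname{div}V'(Du)$.

Let $S=S_\nu$ be convolution with a smooth, even, nonnegative function of integral one supported in $\{|x|\le\nu\}$. This operator is symmetric, commutes with derivatives, and is a contraction on every $L^r$. Consider
$$u_t=i\Delta u+iN,\qquad N=S\operatorname{div}V'(P),\qquad P=SDu,\qquad u(0)=u_0. \tag{7}$$

For fixed $\nu>0$, the map $u\mapsto N$ is globally Lipschitz from $L^2$ to every $H^n$, by (6). Picard iteration in Duhamel's formula therefore gives a global solution in $C(\mathbb R;H^\infty)$. By the equation it lies in $C^\infty(\mathbb R;H^\infty)$.

In §§3–5 we estimate this solution uniformly in $\nu$. We take $t\ge0$; negative times are treated in the same way, with $-i$ in place of $i$.

## 3. The linear estimate

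Let $b(t,x)$ be a symmetric real-linear map of $\mathbb C^d$, with $|b|_{\rm op}\le\frac12$ and $b\in C^1([0,T];L^\infty)$. The operator
$$L_bv=\Delta v+S\operatorname{div}(b\,SDv)$$
is symmetric for $\langle\cdot,\cdot\rangle$. It need not commute with $i$.

**Lemma 2.** *Let $v\in C^1([0,T];H^\infty)$ solve $v_t=iL_bv+f$, and put $K=\exp\int_0^T\|b_t\|_\infty\,dt$. Then for $\sigma\in\{0,1\}$ and $0\le t\le T$,*
$$\|D^\sigma v(t)\|_2\lesssim K\Big(\|D^\sigma v(0)\|_2+\int_0^t\|D^\sigma f\|_2\,ds\Big).$$

*Proof.* The operator $L_b-\Delta$ is bounded on every $H^n$ and depends continuously on $t$. So the homogeneous equation has a real-linear propagator $U(t,s)$ on these spaces, for all $s,t\in[0,T]$. By Duhamel's formula it suffices to bound $U$.

*The case $\sigma=1$.* For a homogeneous solution put
$$E=-\langle L_bv,v\rangle=\|Dv\|_2^2+\langle b\,SDv,SDv\rangle .$$
Then $\frac12\|Dv\|_2^2\le E\le\frac32\|Dv\|_2^2$. Since $\langle L_bv,v_t\rangle=\langle L_bv,iL_bv\rangle=0$,
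$$E'=\langle b_tSDv,SDv\rangle,\qquad\text{so}\qquad |E'|\le2\|b_t\|_\infty E. \tag{8}$$
Thus $\|DU(t,s)\phi\|_2\lesssim K\|D\phi\|_2$, for either order of $s$ and $t$.

*The case $\sigma=0$.* Two homogeneous solutions satisfy
$$\frac d{dt}\langle iv,w\rangle=-\langle L_bv,w\rangle+\langle v,L_bw\rangle=0.$$
Given $\phi,\psi\in L^2$, let $\phi_j,\psi_j$ be their Fourier restrictions to $2^j\le|\xi|<2^{j+1}$, for $j\in\mathbb Z$. The conservation law just proved gives
$$\langle iU(t,s)\phi_j,\psi_l\rangle=\langle i\phi_j,U(s,t)\psi_l\rangle .$$
By the case $\sigma=1$, the left side is $O(K2^{j-l}\|\phi_j\|_2\|\psi_l\|_2)$ and the right side is $O(K2^{l-j}\|\phi_j\|_2\|\psi_l\|_2)$. Taking the better bound and summing,
$$|\langle iU(t,s)\phi,\psi\rangle|\lesssim K\sum_{j,l}2^{-|j-l|}\|\phi_j\|_2\|\psi_l\|_2\lesssim K\|\phi\|_2\|\psi\|_2.\qquad∎$$

## 4. Energy estimates of all orders

Let $u$ solve (7). Give a space-time derivative $\partial^\alpha=\partial_t^m\partial_x^\omega$ the *weight* $[\alpha]=2m+|\omega|$. A *term of weight $M$* is an expression
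$$Q=V^{(j+1)}(P)(\partial^{\alpha_1}P,\dots,\partial^{\alpha_j}P),\qquad j\ge1,\quad l_a:=[\alpha_a]\ge1,\quad\sum_al_a=M.$$
By the chain rule, for $\alpha\ne0$ the derivative $\partial^\alpha V'(P)$ is $V''(P)\partial^\alpha P$ plus terms of weight $[\alpha]$ with $j\ge2$.

The next lemma is the usual Moser estimate, with one time derivative counted as two space derivatives.

**Lemma 3.** *Fix a time at which $\|P\|_\infty\le1$, and let $Q$ be a term of weight $M$.*

*(a) For $2\le r\le\infty$ and every $\alpha$,*
$$\|\partial^\alpha P\|_r\lesssim\|D^{[\alpha]}P\|_r,\qquad\|Q\|_r\lesssim\|P\|_\infty^2\|D^MP\|_r .$$

*(b) If $h\in\{1,2\}$, $M>2h$, and at least two of the $l_a$ are $\ge h$, then*
$$\|Q\|_2\lesssim\|P\|_\infty\|D^hP\|_\infty\|D^{M-h}P\|_2 .$$

*Proof.* (a) We induct on the number of time derivatives. With none, the first bound is trivial. Suppose it holds, for all $r$, with at most $m$ time derivatives. If $Q$ contains at most $m$ time derivatives, then (6), Hölder's inequality and (4) give
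$$\|Q\|_r\lesssim\|P\|_\infty^{(3-j)_+}\prod_a\|D^{l_a}P\|_{rM/l_a}\lesssim\|P\|_\infty^{(3-j)_++j-1}\|D^MP\|_r .$$
The exponent is at least $2$, so the second bound holds for $Q$. Differentiating
$$P_t=i\Delta P+iS^2D\operatorname{div}V'(P)$$
now gives the first bound with $m+1$ time derivatives.

(b) Put $M'=M-h$. The hypothesis implies $l_a\le M'$ for every $a$, and
$$\sum_a\frac{(l_a-h)_+}{M'-h}\le1\le\sum_a\frac{l_a}{M'} .$$
So we can choose $\theta_a$ between $\frac{(l_a-h)_+}{M'-h}$ and $\frac{l_a}{M'}$ with $\sum_a\theta_a=1$. Note that $(3-j)_++j-2\ge1$. By (6), Hölder's inequality and (a), it is therefore enough to prove, for $0\neq f\in H^\infty$, that
$$\prod_a\|D^{l_a}f\|_{2/\theta_a}\lesssim\|f\|_\infty^{j-2}\|D^hf\|_\infty\|D^{M'}f\|_2 .$$

Replacing $f$ by $cf(\lambda\,\cdot)$ multiplies both sides by $c^j\lambda^{M-d/2}$. We may thus assume $\|f\|_\infty=\|D^hf\|_\infty=1$. Then (4) gives
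$$\|D^{l_a}f\|_{2/\theta}\lesssim\|D^{M'}f\|_2^\theta\qquad\text{for }\theta=\frac{l_a}{M'}\text{ and for }\theta=\frac{(l_a-h)_+}{M'-h}.$$
(If $l_a<h$, the second case is (4) with $r=\infty$, between orders $0$ and $h$.) By Hölder's inequality the same bound holds for $\theta=\theta_a$. Multiply over $a$. ∎

Define
$$\mu(t)=\|u(t)\|_{W^{1,\infty}}\|u(t)\|_{W^{3,\infty}} .$$
When $\|P\|_\infty\le1$, part (a) and (6) give
$$\|N\|_{H^n}\lesssim\mu\|u\|_{H^{n+2}}\quad(n\ge0),\qquad\|\partial_tV''(P)\|_\infty\lesssim\|P\|_\infty\|P_t\|_\infty\lesssim\mu. \tag{9}$$

**Proposition 4.** *Suppose $\|Du\|_\infty+\|D^2u\|_\infty\le1$ on $[0,T]$ and $\int_0^T\mu\,dt\le1$. Then $\|u(t)\|_{H^n}\lesssim\|u_0\|_{H^n}$ on $[0,T]$, for every integer $n\ge4$.*

*Proof.* Write $n=2m+\sigma$ with $\sigma\in\{0,1\}$. We first show that
$$\|u\|_{H^n}\approx\mathcal E:=\|u\|_2+\|D^\sigma\partial_t^mu\|_2. \tag{10}$$
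Put $y_l=\|D^{n-2l}\partial_t^lu\|_2$ for $0\le l\le m$. For $l<m$, apply $D^{n-2l-2}\partial_t^l$ to (7) and use Plancherel's theorem:
$$|y_{l+1}-y_l|\le\|D^{n-2l-1}\partial_t^lV'(P)\|_2\le\tfrac12y_l+C\|D^{n-1}u\|_2 .$$
In the last step, the term with $j=1$ is bounded using $|V''|_{\rm op}\le\frac12$. The other terms are bounded by Lemma 3(b), with $h=1$ and $M=n-1$.

Iterating gives $y_m\lesssim y_0+\|D^{n-1}u\|_2$ and $y_0\lesssim y_m+\|D^{n-1}u\|_2$. Since $\|D^{n-1}u\|_2\le\eta y_0+C_\eta\|u\|_2$ for every $\eta>0$, (10) follows.

Next, $v=\partial_t^mu$ solves
$$v_t=iL_bv+iS\operatorname{div}R,\qquad b=V''(P),\qquad R=\partial_t^mV'(P)-V''(P)\partial_t^mP .$$
Every term of $R$ has at least two factors carrying a time derivative. Hence $D^{1+\sigma}R$ is a sum of terms of weight $n+1$, each having two factors of weight at least $2$. Lemma 3(b) with $h=2$ gives
$$\|D^{1+\sigma}R\|_2\lesssim\|P\|_\infty\|D^2P\|_\infty\|D^{n-1}P\|_2\lesssim\mu\,\mathcal E .$$

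Apply Lemma 2 to $v$, noting that $K\lesssim1$ by (9). Add the bound $\|u(t)\|_2\le\|u_0\|_2+\int_0^t\|N\|_2\,ds$, and use (9) again. The result is
$$\mathcal E(t)\lesssim\mathcal E(0)+\int_0^t\mu\,\mathcal E\,ds .$$
Gronwall's inequality and (10) finish the proof. ∎

## 5. Decay

For the solution of (7), define the continuous function
$$X(T)=\sup_{0\le t\le T}\big(\langle t\rangle^\gamma\|u(t)\|_{W^{2,p}}+\|u(t)\|_{H^k}\big).$$
The hypotheses of the theorem give
$$k\ge d+2,\qquad k\ge\frac d2+4,\qquad\frac{k-2}{k-1}<\gamma<1.$$
In particular we can fix $\beta$ with
$$1<\beta<\min\Big\{2-\gamma,\ \frac{\gamma(k-2)}{k-2-\gamma}\Big\}.$$

**Lemma 5.** *For $0\le t\le T$,*
$$\mu(t)+\|u(t)\|_{W^{2,2d/\gamma}}^2\lesssim X(T)^2\langle t\rangle^{-\beta}.$$

*Proof.* For $2\le r\le\infty$ put $\kappa=\frac d2-\frac dr$. We have the interpolation inequality
$$\|f\|_{W^{j,r}}\lesssim\|f\|_{W^{2,p}}^\theta\|f\|_{H^k}^{1-\theta}$$
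provided that
$$0\le\theta\le1,\qquad\theta\gamma\le\kappa,\qquad\theta(k-2-\gamma)<k-j-\kappa. \tag{11}$$
Indeed, $\frac1p=\frac12-\frac\gamma d$. By the Bernstein and Hölder inequalities, the inhomogeneous Littlewood–Paley piece of frequency $\lambda\ge1$ obeys this bound with the extra factor $\lambda^{j+\kappa-k+\theta(k-2-\gamma)}$. This factor is summable over dyadic $\lambda$.

Take $\theta=\dfrac{\beta c}{\gamma(k-2)}$, so that $\theta(k-2-\gamma)<c$, in the following three cases.

| $j$ | $r$ | $\kappa$ | $c$ |
|---|---|---|---|
| $1$ | $\infty$ | $d/2$ | $d/2+1$ |
| $3$ | $\infty$ | $d/2$ | $k-3-d/2$ |
| $2$ | $2d/\gamma$ | $(d-\gamma)/2$ | $(k-2)/2$ |

In each row $0<c\le\min\{k-3,\ k-j-\kappa\}$, which gives the first and third conditions in (11). For the second, $\theta\gamma<1\le\kappa$ in the first two rows, and $\theta\gamma=\beta/2<(2-\gamma)/2\le\kappa$ in the last.

Thus $\|u(t)\|_{W^{j,r}}\lesssim X(T)\langle t\rangle^{-\beta c/(k-2)}$ in each row. The first two values of $c$ add up to $k-2$, and the third is half of $k-2$. ∎

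Suppose now that $X(T)\le\eta$, where $\eta$ is a small constant. By Lemma 5 and Sobolev embedding, the hypotheses of Proposition 4 hold. Hence $\|u(t)\|_{H^k}\lesssim\varepsilon$ on $[0,T]$.

For $1\le l\le3$, the chain rule and (6) give
$$|D^lV'(P)|\lesssim(|P|+|DP|)^2\,(|DP|+|D^2P|+|D^3P|).$$
Since $\frac1q=\frac\gamma d+\frac12$, Hölder's inequality and Lemma 5 yield
$$\|N(t)\|_{W^{2,q}}\lesssim\|u\|_{W^{2,2d/\gamma}}^2\|u\|_{H^4}\lesssim X(T)^3\langle t\rangle^{-\beta}.$$
Apply the dispersive bound in Duhamel's formula, using $H^k\subset W^{2,p}$ for the free term when $t\le1$:
$$\|u(t)\|_{W^{2,p}}\lesssim\varepsilon\langle t\rangle^{-\gamma}+X(T)^3\int_0^t(t-s)^{-\gamma}\langle s\rangle^{-\beta}\,ds\lesssim\big(\varepsilon+X(T)^3\big)\langle t\rangle^{-\gamma}.$$
The last step follows by splitting the integral at $t/2$, since $\gamma<1<\beta$.

So $X(T)\le\eta$ implies $X(T)\le C\varepsilon+CX(T)^3$. We may also assume $X(0)\le C\varepsilon$. Decrease $\eta$ so that $C\eta^2\le\frac12$, and take $\varepsilon_0<\eta/(2C)$. By continuity, $X(T)\le2C\varepsilon$ for all $T$.

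Proposition 4 now applies for all times and every $n\ge4$. Together with (9), it shows that the solution of (7) satisfies (2) and
$$\|u(t)\|_{H^n}\lesssim\|u_0\|_{H^n},\qquad\|N(t)\|_{H^n}\lesssim\varepsilon^2\langle t\rangle^{-\beta}\|u_0\|_{H^{n+2}}, \tag{12}$$
for all $t\in\mathbb R$, uniformly in $\nu$.

## 6. Proof of the theorem

**Existence.** Denote the solution of (7) by $u^\nu$ and its nonlinearity by $N^\nu$. By (12) and the equation, all spatial derivatives of $u^\nu$ and $u^\nu_t$ are bounded uniformly in $(\nu,t,x)$. By the Arzelà–Ascoli theorem, along a sequence $\nu\to0$ the functions $u^\nu$ converge to some $u$, locally uniformly together with all spatial derivatives.

Since $\|S_\nu f-f\|_\infty\le\nu\|Df\|_\infty$, we also have $N^\nu\to N:=\operatorname{div}V'(Du)$ in the same sense. Therefore $u_t=i\Delta u+iN$ and $u(0)=u_0$. The bounds (2) and (12) pass to the limit by Fatou's lemma.

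In particular $u$ is Lipschitz in time with values in every $H^n$, and the equation gives $u\in C^\infty(\mathbb R;H^\infty)$. By (2), $\|Du\|_\infty\le\rho/2$ if $\varepsilon_0$ is small. So $u$ solves (5), and its graph solves (1).

**Scattering.** By (12), the derivative $\partial_t(e^{-it\Delta}u)=ie^{-it\Delta}N$ is integrable in time with values in every $H^n$. Hence $e^{-it\Delta}u(t)$ has limits $\phi_\pm$ in every $H^n$ as $t\to\pm\infty$. This proves (3).

**Uniqueness.** Let $\tilde u\in C(I;H^k)$ solve (5) with the same data. The equation gives $\tilde u\in C^1(I;H^{k-2})$, so $D\tilde u\in C^1(I;L^\infty)$. The set of times at which $\tilde u=u$ is closed in $I$ and contains $0$.

Near any such time $\|D\tilde u\|_\infty<\rho$. There $w=\tilde u-u$ solves
$$w_t=i\big(\Delta w+\operatorname{div}(b\,Dw)\big),\qquad b=\int_0^1V''(Du+\tau Dw)\,d\tau .$$
Here $b$ is symmetric, $|b|_{\rm op}\le\frac12$, and $\|b_t\|_\infty$ is locally bounded. The computation (8), with $S$ replaced by the identity, and Gronwall's inequality give $Dw=0$ near that time. Since $w\in L^2$, we get $w=0$ there. So the set is also open, and it equals $I$.

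**The normal parametrization.** The tangential part of $\partial_tF$ is $Y^j\partial_jF$, where $Y^j=g^{jl}\,u_t\cdot\partial_lu$. The field $Y$ is smooth and bounded, with bounded spatial derivatives. Thus $\partial_t\Phi=-Y(t,\Phi)$, $\Phi(0,x)=x$, defines a global family of diffeomorphisms of $\mathbb R^d$. The map $\tilde F(t,x)=F(t,\Phi(t,x))$ has the same initial value as $F$, parametrizes the same graphs, and satisfies $\partial_t\tilde F=J\mathbf H$ exactly. ∎

**Remark.** The analysis of (5) used only that $W$ is smooth and real-valued, with $W(P)=W(0)+\frac12|P|^2+O(|P|^4)$. The same conclusions therefore hold for every equation $u_t=i\operatorname{div}W'(Du)$ of this kind, including systems with $u$ valued in $\mathbb C^m$.

## References

1. Z. Li, *Global transversal stability of Euclidean planes under skew mean curvature flow evolutions*, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2007.07007.
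2. Z. Li, *Global and local theory of skew mean curvature flows*, J. Geom. Anal. 32 (2022); arXiv:2010.14011.
3. C. Song and J. Sun, *Skew mean curvature flow*, Commun. Contemp. Math. 21 (2019).
4. C. Song, *Local existence and uniqueness of skew mean curvature flow*, J. Reine Angew. Math. 776 (2021); arXiv:1904.03822.
5. J. Marzuola, J. Metcalfe and D. Tataru, *Quasilinear Schrödinger equations, II: Small data and cubic nonlinearities*, Kyoto J. Math. 54 (2014).
6. J. Huang, Z. Li and D. Tataru, *Global regularity of skew mean curvature flow for small data in $d\ge4$ dimensions*, arXiv:2209.08941.
7. J. Shao, Z. Zhang and Y. Zhou, *Global well-posedness in the critical Besov space of the skew mean curvature flow in $\mathbb R^d$: $d\ge3$*, arXiv:2611.39286.
8. M. Ifrim and D. Tataru, *Global solutions for cubic quasilinear Schrödinger flows in two and higher dimensions*, arXiv:2404.09970.
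9. S. Klainerman and G. Ponce, *Global, small amplitude solutions to nonlinear evolution equations*, Comm. Pure Appl. Math. 36 (1983).
10. S. Haller and C. Vizman, *Non-linear Grassmannians as coadjoint orbits*, Math. Ann. 329 (2004).
11. B. Khesin, *Symplectic structures and dynamics on vortex membranes*, Mosc. Math. J. 12 (2012); arXiv:1201.5914.
12. B. V. Svistunov, *Superfluid turbulence in the low-temperature limit*, Phys. Rev. B 52 (1995).
13. T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987).
14. F. Planchon, N. Tzvetkov and N. Visciglia, *On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds*, Anal. PDE 10 (2017); arXiv:1607.08903.
15. R. Feola and F. Iandoli, *Local well-posedness for the quasi-linear Hamiltonian Schrödinger equation on tori*, J. Math. Pures Appl. 157 (2022); arXiv:2003.04815.
16. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959).
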